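\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\be}{\mathbf e}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title[Random walk on critical dynamical percolation]{Random walk on dynamical percolation: separating the three regimes by power laws in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the random walk on dynamical bond percolation on $\Z^d$, with edges refreshed at rate $\mu$. As $\mu\to0$, its diffusion constant has order $\mu$ below $p_c$ and order $1$ above $p_c$. At $p_c$ the order is known to be $\mu^{3/4}$ when $d\ge11$, while for $d\le10$ the available lower bound has been the subcritical one. We prove that for every $d\ge2$ the critical mean squared displacement at large times lies between $ct\mu^{a}$ and $Ct\mu^{b}$, with $a,b\in(0,1)$. The exponent $a$ is explicit: one may take $a=1/2$ for $d=2$, $a=2/3$ for $d=3$, and any $a>34/35$ for all $d$. We also prove that the high-dimensional exponent $3/4$ fails for $d\le4$.
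\end{abstract}

\maketitle

\section{Introduction}

In dynamical percolation on $\Z^d$, $d\ge2$, each nearest-neighbor edge has an independent Poisson clock of rate $\mu\in(0,1/e]$. When the clock rings, the edge is declared open with probability $p$ and closed otherwise. We write $\eta_t$ for the configuration at time $t$, and we sample $\eta_0$ from the Bernoulli product measure $\p_p$. A walker $(X_t)$ starts at the origin. At rate $1$ it picks one of the $2d$ incident edges uniformly, and it crosses that edge if the edge is open. The model is due to Peres, Stauffer and Steif \cite{PSS}. Let $\dist$ be the graph distance of $\Z^d$, and let $p_c=p_c(\Z^d)\le1/2$ be the critical probability.

For large $t$, the mean squared displacement $\E[\dist^2(0,X_t)]$ has order $\mu t$ when $0<p<p_c$ \cite{PSS}. Gu, Jiang, Peres, Shi, Wu and Yang \cite{GJPSWY} showed that it has order $t$ when $p>p_c$. At $p_c$ they bounded it by $Ct\mu^{\delta}$ for $d=2$ and by $Ct\mu^{1/2}\log(1/\mu)$ for $d\ge11$. Zuo and Peres \cite{ZP} then found the true order $t\mu^{3/4}$ for $d\ge11$. For $d\le10$ we know of no published lower bound better than $c\mu t$, which does not distinguish $p_c$ from the subcritical phase.

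Our main result separates the critical regime from both of its neighbors, by a power of $\mu$, in all dimensions.

\begin{theorem}\label{t:main}
Fix $d\ge2$. There exist $a,b\in(0,1)$ and $c,C\in(0,\infty)$, depending only on $d$, such that for all $\mu\in(0,1/e]$ and $|p-p_c|\le p_c\mu^{1/3}$,
\begin{equation}
c\,t\mu^{a}\le \E[\dist^2(0,X_t)]\le C\,t\mu^{b}.
\end{equation}
The lower bound holds for all $t\ge0$, and the upper bound for all $t\ge\mu^{-2/3}$.
\end{theorem}

The lower bound is the principal new part, and its exponent is explicit. Set
\begin{equation}\label{eq:ad}
a_d:=\begin{cases}
1-\dfrac1d,& d=2,3,\\[6pt]
1-\dfrac{12}{d(2d+5)},&4\le d\le8,\\[8pt]
1-\dfrac{12-d}{7d},&d=9,10.
\end{cases}
\end{equation}
For $d=2,\dots,10$ these numbers are $\frac12,\frac23,\frac{10}{13},\frac{21}{25},\frac{15}{17},\frac{121}{133},\frac{13}{14},\frac{20}{21},\frac{34}{35}$.

\begin{theorem}\label{t:lb}
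Fix $2\le d\le10$ and $a>a_d$. There exists $c=c(d,a)>0$ such that
\begin{equation}\label{eq:lb}
\E[\dist^2(0,X_t)]\ge c\,t\mu^{a},\qquad\forall t\ge0,\ \mu\in(0,1/e],\ p\ge p_c(1-\mu^{1/3}).
\end{equation}
For $d=2,3$, the bound \eqref{eq:lb} holds even for some $a<a_d$.
\end{theorem}

In particular, the critical exponent $3/4$ found in \cite{ZP} does not extend to $d=2,3$. The same is true in dimension four.

\begin{theorem}\label{t:four}
Let $d=4$ and $p=p_c$. There exist $a<3/4$ and a sequence $\mu_k\to0$ such that, at refresh rate $\mu_k$, we have $\E[\dist^2(0,X_t)]\ge t\mu_k^{a}$ for all $t\ge0$.
\end{theorem}

For the upper bound, let $B_r:=[-r,r]^d\cap\Z^d$ and $\partial B_r:=B_r\setminus B_{r-1}$. In every dimension $d\ge2$ there exist $\alpha\in(0,2)$ and $A<\infty$ such that
\begin{equation}\label{eq:arm}
\pi(r):=\p_{p_c}(0\longleftrightarrow\partial B_r)\le Ar^{-\alpha},\qquad\forall r\ge1.
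\end{equation}
This is classical for $d=2$ (see \cite[Section 11.7]{Gri}), and it is a recent theorem of Feng \cite{Feng} for $d\ge3$. It implies that all critical clusters are finite.

\begin{proposition}\label{p:ub}
For any $\alpha\in(0,2)$ satisfying \eqref{eq:arm}, the upper bound of Theorem \ref{t:main} holds with $b=4\alpha/(6+3\alpha)$ and $C=C(d,\alpha,A)$.
\end{proposition}

\begin{remark}
The idea of turning one-arm decay into a power of $\mu$ comes from \cite[Proposition 2.1]{GJPSWY}. That result requires the one-arm bound up to $p_c+r^{-1/\tilde\nu}$ for some $\tilde\nu\ge1/2$, and it gives the exponent $\tilde\nu\alpha/(1+2\tilde\nu)$. By \eqref{eq:mf} below, its hypothesis forces $\tilde\nu\alpha\le1$, so its exponent is at most $\alpha/(2+\alpha)$. Proposition \ref{p:ub} uses only $p=p_c$, and its exponent is larger by a factor of at least $4/3$.
\end{remark}

\begin{remark}
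We do not determine the critical exponent for $d\le10$, and we do not expect our exponents to be sharp. The natural goal is the lower bound $ct\mu^{3/4}$ in every dimension; by \cite{ZP}, no smaller exponent can hold for all $d$. We reach this goal for $d=2,3$, and along a sequence of rates for $d=4$. For $5\le d\le10$ it remains open.
\end{remark}

\medskip\noindent{\bf Notations.}
We write $x\lesssim y$ if $x\le Cy$, and $x\asymp y$ if $x\lesssim y\lesssim x$. Constants may depend on $d$, on $A$ and on fixed exponents, but not on $\mu$ or $p$ unless indicated. The open cluster of $x$ is $\CC(x)$, and $|\CC(x)|$ is its number of vertices. The unit vectors are $\be_1,\dots,\be_d$, and $(\tau_x\eta)(e):=\eta(e+x)$. A function of $\eta$ is \emph{local} if it depends on finitely many edges.

\subsection{Diffusion constant}
Let $X_{t,1}$ be the first coordinate of $X_t$. We use the normalization of \cite{ZP},
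\[
\sigma^2(d,p,\mu):=\lim_{t\to\infty}\frac1t\,\E[X_{t,1}^2].
\]
By symmetry, $\E[X_{t,1}^2]\le\E[\dist^2(0,X_t)]\le d^2\,\E[X_{t,1}^2]$. The picture in all dimensions is now as follows, with $a,b$ as in Theorem \ref{t:main}.
\begin{itemize}
\item Critical regime: $\mu^a\lesssim\sigma^2(d,p_c,\mu)\lesssim\mu^b$.
\item Subcritical regime: $\sigma^2$ has order $\mu$ for fixed $p$ \cite{PSS}, but the constant blows up polynomially at $p_c$. For $p_c/2\le p<p_c$ and $\mu\le(1-p/p_c)^3$,
\[
\sigma^2(d,p,\mu)\gtrsim\mu\,(p_c-p)^{-3(1-a)}.
\]
\item Supercritical regime: $\sigma^2$ has order $1$ for fixed $p$ \cite{GJPSWY}. For $p_c<p\le3p_c/2$ and $\mu\le(p/p_c-1)^3$,
\[
\sigma^2(d,p,\mu)\lesssim(p-p_c)^{3b}.
\]
\end{itemize}
The last two bounds follow from Theorem \ref{t:main} at the rate $|1-p/p_c|^3$, since \eqref{eq:var} below shows that $\sigma^2$ is nondecreasing and $\sigma^2/\mu$ is nonincreasing in $\mu$.

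\subsection{Overview and structure}
We work with the variational formula of \cite{ZP}. It expresses $\sigma^2$ as the least energy of a corrected coordinate $x_1+f$, where the energy has one term for jumps and one for refreshes.

The lower bounds are proved in Section \ref{s:lb}. Let $\theta_n$ be the probability that $|\CC(0)|\ge n$. We cut large clusters into trees with about $n$ vertices. At a scale $n$ where $\theta_n$ is regular, the BK inequality shows that a positive fraction of these trees spread over a distance of order at least $R=(n/\theta_n)^{1/d}$. If the jump energy is small, then $x_1+f$ is nearly constant on each tree, so $|f|$ is of order $R$ on an event of probability about $\theta_n$.

The Poincar\'e inequality for $\p_p$ would now bound the refresh energy from below by $\mu\theta_nR^2$. For $\theta_n=n^{-1/2}$ this exceeds $\mu$ only when $d\le5$. However, large clusters can be found by examining a small fraction of the edges, and a revealment argument improves the bound to $\mu\theta_n^{1/2}R^2$. For $\theta_n=n^{-1/2}$ this is $\mu n^{3/d-1/4}$, a gain for all $d\le11$. The method therefore covers every dimension not treated in \cite{ZP}. Since we assume no regularity of $n\mapsto\theta_n$, the last step is to select a good scale.

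The upper bound is proved in Section \ref{s:ub}. We construct a corrected coordinate that varies only along the backbones of large critical clusters, and then smooth it by a small noise.

\subsection{Related works}
The closest work is \cite{ZP}. Its lower bound also compares the two energies on clusters of a given volume, but it proceeds by joining two clusters and uses mean-field estimates. Our smoothing step is a variant of the smoothing operator in that paper.

The Fourier estimate \eqref{eq:SS} is the argument of Schramm and Steif \cite{SS}. Exploring from a ghost field to obtain small revealment follows Hutchcroft \cite{Hut20}, and splitting a spanning tree in order to apply the BK inequality appears in \cite{Hut21}. Lemma \ref{l:tail} is a pointwise form of an exponent inequality of Newman \cite{New}. The use of the backbone to bound conductivity and displacement goes back to Chayes and Chayes \cite{CC} and Kesten \cite{Kes}; see also Ganguly and Lee \cite{GL} for the use of edge weights.

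For the walk in a frozen environment, the near-critical diffusivity in high dimensions was determined in \cite{GHL}, and the critical scaling limit on the triangular lattice was obtained in \cite{DMMY}.

\section{Lower bounds: proofs of Theorems \ref{t:lb} and \ref{t:four}}\label{s:lb}

\subsection{The variational formula}
Let $p\in(0,1)$. The functions
\[
\chi_S(\eta):=\prod_{e\in S}\frac{\eta(e)-p}{\sqrt{p(1-p)}},
\]
indexed by finite sets $S$ of edges, form an orthonormal basis of $L^2(\p_p)$. For a local function $f=\sum_S\hat f(S)\chi_S$, put $F(x):=x_1+f(\tau_x\eta)$ and
\[
J_p(f):=\frac1d\sum_{j=1}^d\E_p\big[\eta(\{0,\be_j\})\,(F(\be_j)-F(0))^2\big],
\qquad I_p(f):=\sum_S|S|\,\hat f(S)^2 .
\]
We quote three results of Zuo and Peres \cite[Lemma 1.5, Theorems 1.2 and 1.1]{ZP}. First, for all $d$,
\begin{equation}\label{eq:var}
\sigma^2(d,p,\mu)=\inf_{f}\{J_p(f)+2\mu I_p(f)\}.
\end{equation}
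They take the infimum over $f\in L^2(\p_p)$ with $I_p(f)<\infty$. Local functions suffice, because conditioning on a large box does not increase $I_p$, and $J_p$ is continuous in $L^2$. Second, for all $d$, the function $\sigma^2(d,p,\mu)$ is increasing in $p\in(0,1]$. Third,
\begin{equation}\label{eq:high}
\sigma^2(d,p,\mu)\asymp\min\{p,\mu^{3/4}\}\qquad\text{if }d\ge11\text{ and }|p-p_c|\le\mu^{1/4}.
\end{equation}

The next lemma passes from $\sigma^2$ to finite times. Its proof is the standard time-reversal argument of \cite{DFGW}.

\begin{lemma}\label{l:time}
For every $t\ge0$ and every local $f$,
\[
t\,\sigma^2(d,p,\mu)\le\E[X_{t,1}^2]\le2t\big(J_p(f)+2\mu I_p(f)\big)+8\,\E_p[f^2].
\]
\end{lemma}

\begin{proof}
The process $(X_t,\eta_t)$ is translation invariant, and it is reversible for the product of counting measure and $\p_p$. Hence $\zeta_t:=\tau_{X_t}\eta_t$ is stationary and reversible. Let $Y_t:=X_{t,1}+f(\zeta_t)-f(\zeta_0)$, and let $D_t=\int_0^t\varphi(\zeta_s)\,ds$ be its compensator, where $\varphi$ is a local function. Summing the squared jumps shows that the martingale $Y_t-D_t$ has second moment $t(J_p(f)+2\mu I_p(f))$.

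Reversing time on $[0,t]$ changes the sign of $Y_t$ and preserves $D_t$. So $\E[Y_tD_t]=0$, and
\[
\E[Y_t^2]+\E[D_t^2]=t\big(J_p(f)+2\mu I_p(f)\big).
\]
This gives the upper bound. By reversibility $\E[\varphi(\zeta_0)\varphi(\zeta_s)]\ge0$, so
\[
\frac1t\,\E[D_t^2]=2\int_0^t\Big(1-\frac st\Big)\E[\varphi(\zeta_0)\varphi(\zeta_s)]\,ds
\]
is nondecreasing in $t$. Taking $f=0$, we see that $\E[X_{t,1}^2]/t$ decreases to its limit.
\end{proof}

\subsection{A general lower bound}
In this subsection $0<p\le p_c$, so all clusters are finite. Define $K:=2d+1$ and
\[
\theta_n:=\p_p(|\CC(0)|\ge n),\qquad M_n:=\frac1n\sum_{k=1}^n\theta_k,\qquad T_n:=\sum_{k=1}^nk\theta_k .
\]

\begin{proposition}\label{p:gen}
There exists $c=c(d)>0$ such that for all $n\ge1$ and $\mu>0$,
\begin{equation}\label{eq:gen}
\sigma^2(d,p,\mu)\ge c\Big(\frac{\theta_{Kn}}{\theta_n}\Big)^{3}\,
\frac{\theta_n\,(n/\theta_n)^{2/d}}{T_n+\mu^{-1}\sqrt{M_n}} .
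\end{equation}
\end{proposition}

The proof needs two lemmas. The first says that a function with small refresh energy is weakly correlated with the shape of a large cluster.

\begin{lemma}\label{l:reveal}
Let $g$ be a function of the open graph $\CC(0)$ with $|g|\le\mathbf 1\{|\CC(0)|\ge n\}$. For every local $f$ of mean zero,
\[
|\E_p[fg]|\lesssim\theta_n^{1/2}\,M_n^{1/4}\,I_p(f)^{1/2}.
\]
\end{lemma}

\begin{proof}
Independently of $\eta$, let $\GG$ contain each vertex of $B_n$ independently with probability $1-e^{-1/n}$. Let $\QQ$ be the finite set of edges having an endpoint in a cluster that meets $\GG$. Let $\FF$ be generated by $\GG$, $\QQ$ and the states of the edges in $\QQ$. Given $\FF$, the edges outside $\QQ$ are still independent and open with probability $p$. For every edge $e$,
\[
\p(e\in\QQ)\le2\,\E_p\big[1-e^{-|\CC(0)|/n}\big]\le2M_n=:\delta .
\]

For $k\ge1$ let $f_k:=\sum_{|S|=k}\hat f(S)\chi_S$. Condition on $\FF$ and expand $f_k$ in the edges outside $\QQ$. The constant coefficient is $\E[f_k\mid\FF]$. If $|S|=k$ and $S\cap\QQ=\emptyset$, the coefficient of $\chi_S$ is still $\hat f(S)$. Parseval's identity therefore gives
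\[
\E[f_k^2\mid\FF]\ge\E[f_k\mid\FF]^2+\sum_{|S|=k}\hat f(S)^2\,\mathbf 1\{S\cap\QQ=\emptyset\}.
\]
Taking expectations,
\begin{equation}\label{eq:SS}
\big\|\E[f_k\mid\FF]\big\|_2^2\le\sum_{|S|=k}\hat f(S)^2\,\p(S\cap\QQ\ne\emptyset)\le k\delta\,\|f_k\|_2^2 .
\end{equation}
Put $L:=\lfloor\delta^{-1/2}\rfloor$. Since $I_p(f)=\sum_kk\|f_k\|_2^2$, the Cauchy--Schwarz inequality yields
\begin{align*}
\big\|\E[f\mid\FF]\big\|_2&\le\sum_{k=1}^L\sqrt{k\delta}\,\|f_k\|_2+\Big\|\sum_{k>L}f_k\Big\|_2\\
&\le\Big(\sqrt{L\delta}+\frac1{\sqrt{L+1}}\Big)I_p(f)^{1/2}\le2\delta^{1/4}I_p(f)^{1/2}.
\end{align*}

Finally, define
\[
\tilde g:=\frac{g\,\mathbf 1\{\CC(0)\cap\GG\neq\emptyset\}}{1-e^{-|\CC(0)\cap B_n|/n}} .
\]
This variable is $\FF$-measurable and $\E[\tilde g\mid\eta]=g$. If $|\CC(0)|\ge n$ then $|\CC(0)\cap B_n|\ge n$, so $\|\tilde g\|_2\le2\theta_n^{1/2}$. The lemma follows from $\E_p[fg]=\E\big[\tilde g\,\E[f\mid\FF]\big]$ and the Cauchy--Schwarz inequality.
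\end{proof}

We next cut the large clusters into pieces. Consider a rooted finite tree with degrees at most $2d$ and with at least $\ell$ vertices. Among the vertices having at least $\ell$ descendants, themselves included, take one farthest from the root. Its descendants form a subtree with between $\ell$ and $2d\ell$ vertices, and the rest of the tree is connected or empty.

Apply this operation repeatedly, with $\ell=Kn$, to a spanning tree of a cluster with at least $Kn$ vertices. We obtain vertex-disjoint open trees, called \emph{pieces}, each having between $Kn$ and $2dKn$ vertices. Fewer than $Kn$ vertices are left over, so the pieces cover at least half of the cluster. One more application inside each piece, with $\ell=n$, splits it into two vertex-disjoint subtrees with at least $n$ vertices each. We call these its \emph{parts}.

Make these choices once for each translation class of finite connected subgraphs of $\Z^d$. The pieces are then a translation-covariant function of the clusters. Let $P_x$ be the piece containing $x$, with $P_x=\emptyset$ if there is none. Averages over the empty set are zero. For a bounded translation-covariant field $(Z_x)$, shifting the term indexed by $x$ to the origin gives the mass transport identity
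\begin{equation}\label{eq:mt}
\E_p\Big[\frac1{|P_0|}\sum_{x\in P_0}Z_x\Big]=\E_p\big[Z_0\,\mathbf 1\{P_0\neq\emptyset\}\big].
\end{equation}
The same identity for clusters shows that $\p_p(P_0\ne\emptyset)\ge\theta_{Kn}/2$.

\begin{lemma}\label{l:spread}
The pieces can be chosen so that
\[
\Delta:=\E_p\Big[\frac1{|P_0|}\sum_{y\in P_0}|y_1|\Big]\gtrsim\theta_{Kn}\Big(\frac{n\theta_{Kn}}{\theta_n^2}\Big)^{1/d}.
\]
\end{lemma}

\begin{proof}
Let $P_0^*$ be the part of $P_0$ that does not contain $0$, and let it be empty if $P_0$ is. Then $\E_p|P_0^*|\ge n\theta_{Kn}/2$. If $y\in P_0^*$, the increasing events $\{|\CC(0)|\ge n\}$ and $\{|\CC(y)|\ge n\}$ occur disjointly. The BK inequality \cite[Section 2.3]{Gri} gives $\p_p(y\in P_0^*)\le\theta_n^2$.

For any $R>0$, at most $(3R)^d$ vertices satisfy $0<\|y\|_1<R$. Choosing $R$ with $(3R)^d=n\theta_{Kn}/(4\theta_n^2)$, we get
\[
\E_p\sum_{y\in P_0^*}\|y\|_1\ge R\Big(\frac{n\theta_{Kn}}2-(3R)^d\theta_n^2\Big)=\frac{Rn\theta_{Kn}}4 .
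\]
As $|P_0|\le2dKn$, the claim holds for one of the $d$ coordinates. Conjugating the rule that defines the pieces by a permutation of the coordinates makes it the first.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:gen}]
Let $f$ be local. Constants do not affect $I_p$ or $J_p$, so we assume $\E_pf=0$. Define
\[
g_x:=\frac1{|P_x|}\sum_{y\in P_x}\operatorname{sgn}(x_1-y_1).
\]
Then $|g_x|\le1$, and for every piece $P$,
\[
\sum_{x\in P}g_x=0,\qquad\sum_{x\in P}g_xx_1=\frac1{2|P|}\sum_{x,y\in P}|x_1-y_1| .
\]
Deleting an edge $e$ of a piece leaves two subtrees. Let $w(e)$ be the number of vertices in the smaller one, and put $w(e):=0$ for edges that belong to no piece. The sum of $g$ over either subtree has absolute value at most $w(e)$. Summation by parts on the tree $P$ therefore gives
\[
\sum_{x\in P}g_xF(x)\le\sum_{x\in P}\sum_{j=1}^dw(\{x,x+\be_j\})\,|F(x+\be_j)-F(x)| .
\]
Substitute $F(x)=x_1+f(\tau_x\eta)$ on the left, take $P=P_0$, divide by $|P_0|$, and use \eqref{eq:mt}. This yields
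\begin{equation}\label{eq:key}
\frac\Delta2\le\sum_{j=1}^d\E_p\big[w(\{0,\be_j\})\,|F(\be_j)-F(0)|\big]+|\E_p[g_0f]| .
\end{equation}

Suppose $w(e)\ge k\ge1$. Then the endpoints of $e$ lie in disjoint open trees, one with at least $k$ vertices and the other with at least $n$. By the BK inequality, $\p_p(w(e)\ge k)\le2\theta_k\theta_n$. Since $w(e)\le dKn$ and $\theta_k$ is nonincreasing,
\[
\E_p[w(e)^2]\le4\theta_n\sum_{k=1}^{dKn}k\theta_k\lesssim\theta_nT_n .
\]
As $w$ vanishes on closed edges, the sum in \eqref{eq:key} is at most $C(\theta_nT_nJ_p(f))^{1/2}$. Lemma \ref{l:reveal} applies to the last term. Hence
\[
\Delta^2\lesssim\theta_n\big(T_nJ_p(f)+\sqrt{M_n}\,I_p(f)\big)
\le\theta_n\big(T_n+\mu^{-1}\sqrt{M_n}\big)\big(J_p(f)+2\mu I_p(f)\big).
\]
Take the infimum over $f$ and insert Lemma \ref{l:spread}. Since $2+2/d\le3$, we obtain \eqref{eq:gen}.
\end{proof}

\subsection{Choice of the scale}
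Our only lower bound on $\theta_n$ comes from the mean-field inequality \cite{AB,DCT}, valid in every dimension:
\begin{equation}\label{eq:mf}
\p_q(|\CC(0)|=\infty)\ge q-p_c,\qquad\forall q\in(p_c,1].
\end{equation}

\begin{lemma}\label{l:tail}
For each $\epsilon>0$ there exists $c_\epsilon>0$ such that $\theta_n\ge c_\epsilon n^{-1/2-\epsilon}$ whenever $p_c/4\le p\le p_c$ and $n(p_c-p)^2\le1$.
\end{lemma}

\begin{proof}
Let $q:=p_c+\frac14n^{-1/2}\le\frac34$, so that $n(q-p)^2\le2$. Explore $\CC(0)$ one edge at a time, stopping when $n$ vertices have been found or the cluster is exhausted. At most $2dn$ edges are examined. After padding with independent bits, $\{|\CC(0)|\ge n\}$ becomes an event about $2dn$ independent Bernoulli variables.

Let $\Lambda$ be the density of their law at parameter $q$ with respect to their law at parameter $p$. For fixed $k\ge2$, Taylor's formula at $q=p$ gives
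\[
\E_p[\Lambda^k]=\big(q^kp^{1-k}+(1-q)^k(1-p)^{1-k}\big)^{2dn}\le\big(1+C_k(q-p)^2\big)^{2dn}\le C_k'.
\]
By \eqref{eq:mf} and H\"older's inequality,
\[
\tfrac14n^{-1/2}\le\p_q(|\CC(0)|\ge n)\le(C_k')^{1/k}\,\theta_n^{1-1/k}.
\]
It remains to take $k$ large.
\end{proof}

Proposition \ref{p:gen} is useful at scales where $\theta_n$ has not just dropped sharply. We find such a scale by a first-passage argument.

\begin{lemma}\label{l:scale}
Let $0<p\le p_c$ and $s\in(1/2,2]$. Suppose that the integer $m$ and the number $V$ satisfy $(2K)^2\le V\le m^s\theta_m$. Then there is an integer $n$ with $V^{1/s}\lesssim n\le m$ such that $\vartheta:=Vn^{-s}\asymp\theta_n$ and, for all $\mu>0$,
\begin{equation}\label{eq:scale}
\sigma^2(d,p,\mu)\gtrsim\frac1{\log m}\Big(\frac n\vartheta\Big)^{2/d}\min\Big\{n^{-2},\ \mu\,\vartheta^{1-\frac1{2(s\vee1)}}\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
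Let $N$ be the least positive integer with $N^s\theta_N\ge V$. Then $2K\le V^{1/s}\le N\le m$. Put $n:=\lfloor N/K\rfloor\ge N/(2K)$. By the minimality of $N$,
\begin{equation}\label{eq:first}
\theta_k\le\vartheta\,(n/k)^s,\qquad\forall k\le n .
\end{equation}
On the other hand, $\theta_{Kn}\ge\theta_N\ge VN^{-s}\ge(2K)^{-2}\vartheta$. Thus $\theta_{Kn}\asymp\theta_n\asymp\vartheta$.

Since $s\le2$, \eqref{eq:first} gives $k\theta_k\le n^2\vartheta/k$, and so $T_n\lesssim n^2\vartheta\log m$. Since $\theta_k\le1$, it also gives
\[
\theta_k\le\theta_k^{1/(s\vee1)}\le\vartheta^{1/(s\vee1)}\,n/k,
\]
and so $M_n\lesssim\vartheta^{1/(s\vee1)}\log m$. Now apply Proposition \ref{p:gen}.
\end{proof}

We also record an upper bound. A cluster with more than $(2r-1)^d$ vertices that contains $0$ must reach $\partial B_r$. So \eqref{eq:arm} implies
\begin{equation}\label{eq:vol}
\theta_n\lesssim n^{-\alpha/d},\qquad\forall n\ge1,\ p\le p_c .
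\end{equation}

\subsection{Proof of Theorem \ref{t:lb}}
By Lemma \ref{l:time} and monotonicity in $p$, it is enough to bound $\sigma^2=\sigma^2(d,p,\mu)$ from below at $p=p_c(1-\mu^{1/3})$. This value is at least $p_c/4$. Proposition \ref{p:gen} with $n=1$ gives $\sigma^2\gtrsim\mu$, so we may assume that $\mu$ is small. Lemma \ref{l:tail} is available at all scales up to $\mu^{-2/3}$.

\medskip
\emph{Case I: $4\le d\le10$.} Set
\[
(s,z):=\Big(\frac{d+4}{2(d-2)},\ \frac{d+4}{2d+5}\Big)\ \text{ if }d\le8,\qquad
(s,z):=\Big(\frac4{d-4},\ \frac47\Big)\ \text{ if }d=9,10 .
\]
Then $2/3\le s\le2$ and $z\le2/3$. A direct computation gives
\begin{equation}\label{eq:id}
1-\frac2d-\frac1{2(s\vee1)}=\frac2{ds},\qquad z\Big(2-\frac3d\Big)=1-z\,\frac{2s-1}{ds}=a_d .
\end{equation}
Fix $0<\epsilon<\min\{a-a_d,1/6\}$. Take $m:=\lfloor\mu^{-z}\rfloor$ and $V:=c_\epsilon m^{s-1/2-\epsilon}$. By Lemma \ref{l:tail}, we may apply Lemma \ref{l:scale} when $\mu$ is small.

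Since $n\le m$ and $1+s<d$, the first term in \eqref{eq:scale} satisfies
\[
\Big(\frac n\vartheta\Big)^{2/d}n^{-2}=V^{-2/d}\,n^{2(1+s)/d-2}\gtrsim m^{3/d-2}\ge\mu^{a_d}.
\]
By \eqref{eq:id}, the second term equals
\[
\mu\,n^{2/d}\vartheta^{2/(ds)}=\mu\,V^{2/(ds)}\gtrsim\mu\,m^{(2s-1)/(ds)-\epsilon}\gtrsim\mu^{a_d+\epsilon}.
\]
Hence $\sigma^2\gtrsim\mu^{a_d+\epsilon}/\log(1/\mu)\gtrsim\mu^a$. This case does not use \eqref{eq:arm}, as $p<p_c$.

\medskip
\emph{Case II: $d=2,3$.} Let $\gamma:=\alpha/(8d)$. Take $s:=2$, $m:=\lfloor\mu^{-2/3}\rfloor$ and $V:=\mu^{-1/(1+\gamma)}$. Lemma \ref{l:tail}, with $\epsilon$ small in terms of $\gamma$, shows that $V\le m^2\theta_m$ for small $\mu$. Substituting $n^2=V/\vartheta$ in \eqref{eq:scale} gives
\[
\sigma^2\gtrsim\frac1{\log m}\,V^{1/d}\,\vartheta^{1-3/d}\min\{V^{-1},\ \mu\,\vartheta^{-1/4}\}.
\]
As $d\le3$ and $\vartheta\lesssim1$, we have $\vartheta^{1-3/d}\gtrsim1$. By \eqref{eq:vol} and $n\gtrsim V^{1/2}$, we also have $\mu\vartheta^{-1/4}\gtrsim\mu V^{\gamma}=V^{-1}$. Therefore
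\[
\sigma^2\gtrsim\frac{\mu^{(1-1/d)/(1+\gamma)}}{\log(1/\mu)} ,
\]
and \eqref{eq:lb} holds for every $a>a_d/(1+\gamma)$.\qed

\subsection{Proof of Theorem \ref{t:four}}
Let $d=4$ and $p=p_c$. For large $V$, Lemma \ref{l:tail} allows us to apply Lemma \ref{l:scale} with $s=1$ and $m=\lceil V^3\rceil$. The resulting $n$ and $\vartheta=V/n$ do not depend on the refresh rate. Choose
\[
\mu:=n^{-2}\vartheta^{-1/2}=n^{-3/2}V^{-1/2},
\]
which makes the two terms in \eqref{eq:scale} equal. As $V\to\infty$ we have $\mu\to0$ and $\log m\lesssim\log(1/\mu)$. Moreover $n\gtrsim\mu^{-1/2}$, so \eqref{eq:vol} gives $\vartheta\lesssim\mu^{\alpha/8}$. Consequently
\[
\sigma^2(4,p_c,\mu)\gtrsim\frac{n^{-3/2}\vartheta^{-1/2}}{\log m}=\frac{\mu^{3/4}\vartheta^{-1/8}}{\log m}\gtrsim\frac{\mu^{3/4-\alpha/64}}{\log(1/\mu)} .
\]
By Lemma \ref{l:time}, any $a\in(3/4-\alpha/64,\,3/4)$ has the required property along $V\to\infty$.\qed

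\section{Upper bound: proofs of Proposition \ref{p:ub} and Theorem \ref{t:main}}\label{s:ub}

\subsection{A test function at criticality}

\begin{lemma}\label{l:test}
For each integer $r\ge1$ there is a local function $f$ with
\[
J_{p_c}(f)\le4\pi(r)^2,\qquad\E_{p_c}[f^2]\le\sum_{k=1}^{2r}2k\,\pi(k).
\]
\end{lemma}

\begin{proof}
Call an edge $\{u,v\}$ \emph{heavy} if there are edge-disjoint open paths from $u$ to $u+\partial B_r$ and from $v$ to $v+\partial B_r$. By the BK inequality, this has probability at most $\pi(r)^2$. For $y\in\CC(x)$, let $H(x,y)$ be the least number of heavy edges on an open path from $x$ to $y$. We claim that
\begin{equation}\label{eq:heavy}
H(x,y)\ge\|x-y\|_\infty-2r .
\end{equation}
Take a minimizing path, which we may assume self-avoiding, and suppose $y_i-x_i>2r$. For each integer $k$ with $x_i+r\le k\le y_i-r-1$, the path has a step that takes the $i$th coordinate from $k$ to $k+1$. The two remaining portions of the path show that this edge is heavy. This proves \eqref{eq:heavy}.

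Define
\[
F(x):=\max_{y\in\CC(x)}\{y_1-2H(x,y)\},\qquad f:=F(0)\ge0 .
\]
Then $F(x)=x_1+f(\tau_x\eta)$. Suppose that an open path from $0$ to $y$ has $k$ heavy edges and $y_1-2k\ge0$. By \eqref{eq:heavy}, $y_1\le k+2r$. Hence $k\le2r$ and $y_1-2k\le2r$. By \eqref{eq:heavy} again, the path stays in $B_{4r}$. Thus $f$ is local and takes values in $\{0,\dots,2r\}$.

For $k\ge1$, the event $\{f\ge k\}$ implies $0\leftrightarrow\partial B_k$, which gives the bound on $\E_{p_c}[f^2]$. Across an open edge, $F$ changes by at most $2$, and it does not change unless the edge is heavy. This gives the bound on $J_{p_c}(f)$.
\end{proof}

\subsection{Smoothing}
We have no direct control of the refresh energy of this function. A small noise provides it, and also lets us change the parameter.

\begin{lemma}\label{l:smooth}
Let $u\in(0,1)$ and $|p-p_c|\le up_c$. For every local $f$ there is a local $h$ such that $\E_p[h^2]\le\E_{p_c}[f^2]$ and
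\[
I_p(h)\le u^{-1}\,\E_{p_c}[f^2],\qquad J_p(h)\le2J_{p_c}(f)+Cu^2\big(1+\E_{p_c}[f^2]\big).
\]
\end{lemma}

\begin{proof}
Define $p'$ by $(1-u)p+up'=p_c$. Then $up_c\le p'\le(2-u)p_c\le1$. Sample $\eta$ from $\p_p$. Obtain $\eta'$ by replacing each edge, independently with probability $u$, by a fresh Bernoulli variable of parameter $p'$. Then $\eta'$ has law $\p_{p_c}$. Put $h(\eta):=\E[f(\eta')\mid\eta]$. Jensen's inequality gives the $L^2$ bound.

We have $\E[\eta'(e)-p_c\mid\eta]=(1-u)(\eta(e)-p)$. Hence the Fourier coefficients of $h$ at $p$ and of $f$ at $p_c$ are related by $\hat h(S)=\rho^{|S|}\hat f(S)$, where
\[
\rho^2=(1-u)^2\,\frac{p(1-p)}{p_c(1-p_c)}\le(1-u)^2(1+u)\le1-u .
\]
For $p<p_c$ we used $p_c\le1/2$ here. Since $k(1-u)^k\le1/u$ for all $k$, the bound on $I_p(h)$ follows.

Fix $e=\{0,\be_j\}$ and let $Z(\eta'):=\mathbf 1\{j=1\}+f(\tau_{\be_j}\eta')-f(\eta')$. The corresponding increment for $h$ is $\E[Z(\eta')\mid\eta]$. Let $\eta''$ be $\eta'$ with $e$ closed. Given $\eta$, the variable $\eta'(e)$ is independent of $\eta''$, so
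\[
\E[Z(\eta')\mid\eta]=\E[\eta'(e)Z(\eta')\mid\eta]+\p(\eta'(e)=0\mid\eta)\,\E[Z(\eta'')\mid\eta].
\]
On $\{\eta(e)=1\}$, the conditional probability on the right is at most $u$. By Jensen's inequality,
\[
\E\big[\eta(e)\,\E[Z(\eta')\mid\eta]^2\big]\le2\,\E[\eta'(e)Z(\eta')^2]+2u^2\,\E[Z(\eta'')^2].
\]
Finally, $\E[Z(\eta'')^2]\le\E[Z(\eta')^2]/(1-p_c)\lesssim1+\E_{p_c}[f^2]$. Averaging over $j$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:ub}]
Let $b=4\alpha/(6+3\alpha)$, $u:=\mu^{1/3}$ and $r:=\lceil\mu^{-2/(6+3\alpha)}\rceil$. By \eqref{eq:arm}, the function of Lemma \ref{l:test} satisfies
\[
J_{p_c}(f)\lesssim r^{-2\alpha}\le\mu^b,\qquad1+\E_{p_c}[f^2]\lesssim r^{2-\alpha}\lesssim\mu^{b-2/3}.
\]
Since $u^2=\mu/u=\mu^{2/3}$, Lemma \ref{l:smooth} provides a local $h$ with
\[
J_p(h)+2\mu I_p(h)\lesssim\mu^b,\qquad\E_p[h^2]\lesssim\mu^{b-2/3}.
\]
Lemma \ref{l:time} then gives $\E[\dist^2(0,X_t)]\lesssim(t+\mu^{-2/3})\,\mu^b$ for all $t\ge0$.
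\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The upper bound is Proposition \ref{p:ub} together with \eqref{eq:arm}. The lower bound is Theorem \ref{t:lb} when $d\le10$. When $d\ge11$ it holds with $a=3/4$, by \eqref{eq:high} and Lemma \ref{l:time}.
\end{proof}

\end{document}
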